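# A short proof of Kloeckner's classification of Wasserstein isometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeckner proved that the isometry group of the quadratic Wasserstein space of the line is $\operatorname{Isom}\mathbb R\ltimes\operatorname{Isom}\mathbb R$, and that it contains a flow of exotic isometries. We prove this in about a page, using only the quantile formula for the distance and elementary Hilbert space algebra. A second short argument deduces the classification over $\mathbb R^n$, $n\ge2$, and over separable Hilbert space. There the exotic flow disappears because an odd, locally constant function on a connected sphere is zero.

## 1. Statements and background

Let $E$ be a separable real Hilbert space. The space $W_2(E)$ consists of the Borel probability measures on $E$ with finite second moment, with the distance
$$d(\mu,\nu)^2=\inf\{\mathbb E|X-Y|^2:\ X\sim\mu,\ Y\sim\nu\}.$$
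Isometries are always bijective. Each $\psi\in\operatorname{Isom}E$ induces a *trivial* isometry $\psi_\#$ of $W_2(E)$ by push-forward. An isometry $\Phi$ *preserves shapes* if for each $\mu$ there is $\psi\in\operatorname{Isom}E$ with $\Phi\mu=\psi_\#\mu$. Otherwise it is *exotic*. We write $(\varepsilon,v)$ for the isometry $x\mapsto\varepsilon x+v$ of $\mathbb R$, where $\varepsilon=\pm1$.

The main theorem is the following.

**Theorem 1** (Kloeckner [K, Theorem 1.1]). *We have*
$$\operatorname{Isom}W_2(\mathbb R)\cong\operatorname{Isom}\mathbb R\ltimes\operatorname{Isom}\mathbb R,$$
*where the left factor acts on the right one by $(\varepsilon,v)\cdot(\eta,t)=(\eta,\varepsilon t)$. The left factor consists of the trivial isometries. The right factor consists of all isometries that fix every Dirac mass. In the right factor, $(-1,0)$ is a non-trivial involution that preserves shapes, and the elements $(1,t)$ form a continuous flow that is exotic for every $t\ne0$.*

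We also prove its companion.

**Theorem 2** ([K, Theorem 1.2] in finite dimension, [GTV2] in infinite dimension). *If $\dim E\ge2$, then*
$$\operatorname{Isom}W_2(E)\cong\operatorname{Isom}E\ltimes O(E).$$
*The left factor consists of the trivial isometries, and $\psi$ acts on $O(E)$ by conjugation by its linear part. An element $A\in O(E)$ acts on a measure with barycentre $m$ by push-forward under $x\mapsto m+A(x-m)$. In particular, it fixes all Dirac masses and preserves shapes.*

### Previous proofs

Kloeckner's proof of Theorem 1 uses nine auxiliary statements [K, §§3.1, 4, 5.1]. He determines how far geodesics can be extended, and uses this to recognise measures with one or two atoms. He then shows that these measures have dense geodesic convex hull. Finally, he proves that the Alexandrov curvature vanishes and establishes an extension theorem for isometries in such spaces. I know of no other proof of Theorem 1.

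Gehér, Titkos and Virosztek [GTV1] start from Kloeckner's flow, show that it extends to unitary operators on $L^2(0,1)$, and compute these operators.

Kloeckner's proof of Theorem 2 uses optimal transport maps, cyclical monotonicity, induction on the dimension and the Radon transform. The infinite-dimensional proof in [GTV2] builds on the finite-dimensional theorem. Lenze [L] recently classified the isometries over all complete connected Riemannian manifolds other than the line, using tangent cones, orbifolds and the de Rham decomposition.

### What is new

The theorems are known; the contribution is the proofs. Like Kloeckner, we consider Dirac masses and two-point measures. The parameter $p$ below and the distance computation behind (1) are his. The linear viewpoint appears in [GTV1] as a description of the flow. Here it replaces all the metric geometry in the proof:

| Task | In [K] | Here |
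|---|---|---|
| Construct the isometries | Curvature, iterated convex hulls, an extension theorem | Two families of vectors have the same Gram matrix |
| Recognise Dirac masses | Maximal extension of geodesics | If $f$ and $-f$ are nondecreasing, then $f$ is constant |
| Recognise two-point measures | Case analysis of endpoints of maximal rays | Split $f$ into its positive and negative parts |

The last row is a form of the folklore fact that one-step functions span the extreme rays of the monotone cone. No result of the papers above is assumed.

## 2. Proof of Theorem 1

We use one classical fact [V, Theorem 2.18 and Remarks 2.19]. Sending a measure to its quantile function is an isometry from $W_2(\mathbb R)$ onto the closed convex cone $Q\subset L^2(0,1)$ of nondecreasing functions. The inverse map sends a function to its law.

We identify $W_2(\mathbb R)$ with $Q$, so the Dirac masses are the constants. Let $H\subset L^2(0,1)$ be the subspace of functions of mean zero, and let $K=Q\cap H$. Then $Q=\mathbb R\oplus K$.

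For $p\in\mathbb R$ put
$$u_p=\frac{e^{-p}}{e^p+e^{-p}},\qquad 
s_p=\begin{cases}-e^{p}&\text{on }(0,u_p),\\ \ e^{-p}&\text{on }[u_p,1).\end{cases}$$
The two-valued elements of $K$ are exactly the positive multiples of the $s_p$. If $p\ge q$, then $u_p\le u_q$. Since $s_q$ has mean zero,
$$\langle s_p,s_q\rangle=\langle s_p-e^{-p},s_q\rangle=(e^p+e^{-p})\,u_p\,e^q=e^{q-p}.$$
Thus
$$\langle s_p,s_q\rangle=e^{-|p-q|}.\tag{1}$$

A step function of mean zero equals the linear combination of the $s_p$ that has the same jumps. Averaging over dyadic intervals approximates any $L^2$ function by step functions, and preserves the mean and monotonicity. Hence
$$H=\overline{\operatorname{span}}\,\{s_p\},\qquad K=\overline{\Big\{\textstyle\sum_i c_is_{p_i}:\ c_i\ge0\Big\}},\tag{2}$$
where the sums are finite.

Let $N$ be the group of isometries of $Q$ that fix every constant.

**Step 1: construction.** Let $\varphi\in\operatorname{Isom}\mathbb R$. By (1),
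$$\Big\|\sum c_is_{\varphi(p_i)}\Big\|=\Big\|\sum c_is_{p_i}\Big\|.$$
So by (2), the assignments $1\mapsto1$ and $s_p\mapsto s_{\varphi(p)}$ define an orthogonal operator $U_\varphi$ of $L^2(0,1)$, and $U_\varphi Q=Q$. The map $\varphi\mapsto U_\varphi$ is an injective homomorphism $\operatorname{Isom}\mathbb R\to N$.

**Step 2: isometries permute the constants.** A function $f\in Q$ is constant if and only if $2g-f\in Q$ for every $g\in Q$. (For the "if" direction, take $g=0$.) This condition says that every $g\in Q$ is the midpoint of $f$ and some point of $Q$. Midpoints in a Hilbert space are determined by distances, so isometries preserve the condition.

Restriction to the constants is therefore a homomorphism $\operatorname{Isom}Q\to\operatorname{Isom}\mathbb R$, with kernel $N$ and section $\psi\mapsto\psi_\#$. Hence $\operatorname{Isom}Q=\operatorname{Isom}\mathbb R\ltimes N$.

**Step 3: every $\Phi\in N$ is some $U_\varphi$.** Since $\Phi$ fixes $0$, it preserves inner products. Since it also fixes $1$, we have $\Phi K=K$. Moreover,
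$$\Phi(af+bg)=a\Phi f+b\Phi g\qquad(f,g\in Q,\ a,b\ge0),\tag{3}$$
because the squared norm of the difference expands to $0$. The same statements hold for $\Phi^{-1}$.

Fix $p$. Let $f=\Phi s_p$, a unit vector in $K$, and let $c=\int\max(f,0)>0$. Then $f=g+h$, where
$$g=\max(f,0)-c\in K,\qquad h=\min(f,0)+c\in K.$$
Thus $s_p=\Phi^{-1}g+\Phi^{-1}h$. Two nondecreasing functions are constant on any interval where their sum is constant. So $\Phi^{-1}g=\lambda s_p$ for some $\lambda\ge0$, and hence $g=\lambda f$. This says that
$$\lambda f=-c\ \text{ on }\{f\le0\},\qquad(1-\lambda)f=c\ \text{ on }\{f>0\}.$$
As $c\ne0$, the unit vector $f$ is two-valued. Therefore $\Phi s_p=s_{\varphi(p)}$ for some $\varphi(p)\in\mathbb R$.

By (1), $\varphi$ preserves distances, so $\varphi\in\operatorname{Isom}\mathbb R$. By (2) and (3), $\Phi=U_\varphi$ on $Q$.

**Step 4: the remaining assertions.** Let $J=U_{(-1,0)}$. For $f\in H$ we have $Jf(u)=-f(1-u)$ almost everywhere, since this holds for each $s_p$. So $J$ reflects each measure in its barycentre, and is a shape-preserving involution. It is non-trivial because it lies in $N\setminus\{\mathrm{id}\}$.

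Translations of $\mathbb R$ act on $Q$ by adding constants, so they commute with every $U_\varphi$. The reflection $x\mapsto-x$ acts on $\mathbb R\oplus K$ by $m+f\mapsto-m+Jf$. It therefore conjugates $U_{(\eta,t)}$ to $JU_{(\eta,t)}J=U_{(\eta,-t)}$. This is the stated action.

The one-parameter group $\Phi^t=U_{(1,t)}$ is continuous by (2), because $\|s_{p+t}-s_p\|^2=2-2e^{-|t|}$. It sends the measure $s_0$, whose atoms have masses $\frac12,\frac12$, to the measure $s_t$, whose atoms have masses $u_t,1-u_t$. Hence $\Phi^t$ is exotic for $t\neq0$. ∎

**Remark (a formula for the flow).** Let $G$ and $G_t$ be the primitives of $f\in K$ and $\Phi^tf$ that vanish at $0$. Then $\langle f,s_p\rangle=-2\cosh(p)\,G(u_p)$. Put $w(u)=e^{-t}u+e^t(1-u)$, so that
$$w(u_p)=\frac{\cosh(p+t)}{\cosh p},\qquad u_{p+t}=\frac{e^{-t}u_p}{w(u_p)}.$$
The identity $\langle\Phi^tf,s_{p+t}\rangle=\langle f,s_p\rangle$ becomes
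$$G_t\Big(\frac{e^{-t}u}{w(u)}\Big)=\frac{G(u)}{w(u)}.$$
So the exotic flow moves the graph of the integrated quantile function by a projective transformation. Differentiating gives the description by composition and Volterra operators first found in [GTV1].

## 3. Proof of Theorem 2

Let $m(\mu)$ be the barycentre of $\mu$, and let $\mu^\circ$ be its centred translate. Expanding the square for each coupling gives the well-known splitting (see [TY])
$$d(\mu,\nu)^2=|m(\mu)-m(\nu)|^2+d(\mu^\circ,\nu^\circ)^2.$$
Thus $W_2(E)=E\times C$, where $C$ is the set of centred measures.

For $A\in O(E)$, the map $R_A=(\mathrm{id},A_\#)$ is an isometry of this product. If $\psi\in\operatorname{Isom}E$ has linear part $B$, then $\psi_\#=(\psi,B_\#)$, so $\psi_\#R_A\psi_\#^{-1}=R_{BAB^{-1}}$. It remains to show that isometries permute the Dirac masses, and that an isometry fixing all of them is some $R_A$.

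**Step 1: Dirac masses** (compare [K, §6.2], [TY] and [GTV2]). We claim that $\mu$ is a Dirac mass if and only if for every $\nu$ there is $\rho$ with
$$d(\nu,\rho)\le d(\mu,\nu)\quad\text{and}\quad d(\mu,\rho)=2d(\mu,\nu).$$
If $\mu=\delta_x$ and $Y\sim\nu$, let $\rho$ be the law of $2Y-x$. Conversely, take $\nu=\delta_m$ with $m=m(\mu)$, and put $\sigma=d(\mu,\nu)$. For independent $X\sim\mu$ and $Z\sim\rho$,
$$4\sigma^2\le\mathbb E|X-Z|^2=\mathbb E|X-m|^2+\mathbb E|Z-m|^2\le2\sigma^2.$$
So $\sigma=0$, which proves the claim. Hence isometries permute the Dirac masses.

From now on, let $\Phi$ be an isometry that fixes all Dirac masses. It preserves barycentres, since $\delta_{m(\mu)}$ is the unique Dirac mass nearest to $\mu$. It also preserves
$$[\mu,\nu]:=\sup_{X\sim\mu,\,Y\sim\nu}\mathbb E\langle X,Y\rangle=\tfrac12\big(d(\mu,\delta_0)^2+d(\nu,\delta_0)^2-d(\mu,\nu)^2\big).$$

**Step 2: lines.** For $\mu\in C$, let $V_\mu$ be the closed linear span of its support. We first reprove Kloeckner's orthogonality criterion [K, §6.3]: for $\mu,\nu\in C$,
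$$[\mu,\nu]=0\iff V_\mu\perp V_\nu.$$
The implication $\Leftarrow$ is clear. For the converse, take Borel sets $D,F\subset E$. The two measures
$$\big(1\pm(\mathbf 1_D(x)-\mu(D))(\mathbf 1_F(y)-\nu(F))\big)\,\mu(dx)\,\nu(dy)$$
are couplings of $\mu$ and $\nu$. Since $\mu$ and $\nu$ are centred, the integrals of $\langle x,y\rangle$ against them are $\pm\int_{D\times F}\langle x,y\rangle\,d\mu\,d\nu$. If $[\mu,\nu]=0$, these integrals vanish for all $D,F$. Then $\langle x,y\rangle=0$ almost everywhere, and by continuity on all of $\operatorname{supp}\mu\times\operatorname{supp}\nu$.

For a closed subspace $V$, let $C(V)$ be the set of centred measures supported in $V$. Taking orthogonal complements in $C$ with respect to $[\cdot,\cdot]$, the criterion gives
$$\mu^\perp=C(V_\mu^\perp),\qquad\mu^{\perp\perp}=C(V_\mu).$$
Among the sets $\mu^{\perp\perp}$ with $\mu\ne\delta_0$, the minimal ones are the $C(L)$ with $\dim L=1$. Hence $\Phi$ permutes these sets $C(L)$.

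**Step 3: one shift for each direction.** Let $S$ be the unit sphere of $E$. For $v\in S$, let $\mu_{v,p}$ be the law of the function $s_pv$ on $(0,1)$. Note that $\mu_{-v,p}=\mu_{v,-p}$.

By Step 2, $\Phi$ maps $C(\mathbb Rv)$ onto some $C(\mathbb Rv')$ with $v'\in S$. In the coordinates given by $v$ and $v'$, this is an isometry of $K$ that fixes $0$. Its product with the identity of $\mathbb R$ belongs to $N$. So Section 2 gives $\Phi\mu_{v,p}=\mu_{v',\eta p+t}$ for some $(\eta,t)$.

Replacing $v'$ by $-v'$ changes $(\eta,t)$ to $(-\eta,-t)$. Hence there are unique $v'\in S$ and $t(v)\in\mathbb R$ with
$$\Phi\mu_{v,p}=\mu_{v',\,p+t(v)}\qquad(p\in\mathbb R).\tag{4}$$
Since $\Phi\mu_{-v,p}=\mu_{v',-p+t(v)}=\mu_{-v',\,p-t(v)}$, both $v\mapsto v'$ and $v\mapsto t(v)$ are odd. The first map is onto $S$, because it is odd and $\Phi$ permutes the lines.

**Step 4: the shifts vanish.** For $X\sim\mu$, let $f_{\mu,v}\in Q$ be the quantile function of $\langle X,v\rangle$. Any coupling of $\langle X,v\rangle$ with another variable lifts to a coupling of $X$ with that variable, by sampling $X$ conditionally on $\langle X,v\rangle$. The quantile formula therefore gives
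$$[\mu,\mu_{v,p}]=\langle f_{\mu,v},s_p\rangle.\tag{5}$$
In particular, by (1),
$$[\mu_{v,p},\mu_{w,q}]=\begin{cases}\langle v,w\rangle\,e^{-|p-q|}&\text{if }\langle v,w\rangle\ge0,\\ |\langle v,w\rangle|\,e^{-|p+q|}&\text{if }\langle v,w\rangle\le0.\end{cases}\tag{6}$$
By (4), this quantity also equals $[\mu_{v',p+t(v)},\mu_{w',q+t(w)}]$.

Suppose $\langle v,w\rangle>0$. Then the quantity is a positive constant along $p=q$. By (6) this forces $\langle v',w'\rangle>0$, so
$$\langle v,w\rangle\,e^{-|r|}=\langle v',w'\rangle\,e^{-|r+t(v)-t(w)|}\qquad(r\in\mathbb R).$$
Comparing the position and the height of the maximum gives
$$t(v)=t(w),\qquad\langle v',w'\rangle=\langle v,w\rangle.$$
Thus $t$ is odd and locally constant on $S$. Since $\dim E\ge2$, the sphere is connected, and so $t\equiv0$.

The equality $\langle v',w'\rangle=\langle v,w\rangle$ also holds when $\langle v,w\rangle<0$, by oddness, and when $\langle v,w\rangle=0$, by (6). So the surjection $v\mapsto v'$ is the restriction of some $A\in O(E)$.

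**Step 5: conclusion.** The isometry $\Psi=R_A^{-1}\Phi$ fixes all Dirac masses and all $\mu_{v,p}$. For any $\mu$ and $v$, the functions $f_{\Psi\mu,v}$ and $f_{\mu,v}$ have the same mean. By (5), they also have the same inner product with every $s_p$. By (2), they are equal.

Thus $\Psi\mu$ and $\mu$ have the same one-dimensional marginals, and hence the same characteristic function. A Borel probability measure on a separable Hilbert space is determined by its characteristic function, so $\Psi\mu=\mu$. Therefore $\Phi=R_A$. ∎
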